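\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf 1}

\title{The computational price of missing observations\\ in sparse Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many incomplete observations a polynomial-time algorithm needs in order to estimate a sparse principal component. Suppose that the data are Gaussian in dimension $p$, each entry is observed with probability $\delta$, the component is $s$-sparse and the relative eigengap is $\lambda\le1$. Without computational constraints, about $s/(\lambda\delta)^2$ observations are needed. We prove three results. First, an incomplete Gaussian sample, with any pattern of missing entries and any well-conditioned covariance matrix, can be simulated in polynomial time from independent noisy measurements of the entries of that matrix. Second, for covariance matrices of effective rank at most $r$, the polynomial-time threshold is $\min(s^2,r)/(\lambda\delta)^2$. Third, for isotropic noise it is $(s+\min(\delta s^2,p))/(\lambda\delta)^2$. Thus missing observations separate the two models, and in the isotropic model they close the statistical--computational gap as soon as $\delta\le1/s$. A single data-driven estimator attains both thresholds. The matching lower bounds are reductions from planted clique (from its partite version in the isotropic case with $s^2\gg p$). They give the exact exponents whenever $\lambda^2\delta$ is polynomially small.
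\end{abstract}

\section{Introduction}

Consider independent centered Gaussian vectors $X_1,\ldots,X_n$ in $\R^p$ whose common covariance matrix is unknown and can be written as
\begin{equation}\label{model}
\Sigma=\sigma_1\theta_1\theta_1^\top+\sigma_2\Upsilon .
\end{equation}
Here $\sigma_1>\sigma_2\ge0$, the vector $\theta_1$ has unit length and at most $s$ nonzero entries, and $0\preceq\Upsilon\preceq I-\theta_1\theta_1^\top$. The model is \emph{isotropic} if $\Upsilon=I-\theta_1\theta_1^\top$. We want to recover $\theta_1$, but we only see the restriction $Y_i$ of each $X_i$ to a known set of coordinates $\Omega_i$. The \emph{pattern} $\Omega=(\Omega_1,\ldots,\Omega_n)$ is deterministic or drawn independently of the data. The basic example is the \emph{Bernoulli pattern}, in which the entries are observed independently, each with probability $\delta$.

Lounici \cite{L13} posed this problem with gene expression data in mind, and sought an estimator that is optimal, adaptive and computable. Write $\lambda=(\sigma_1-\sigma_2)/\sigma_2$ and suppose for now that $\lambda\le1$. He maximized an $l_0$-penalized Rayleigh quotient of the debiased covariance matrix of \cite{L14} and obtained
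\begin{equation}\label{rate}
\|\hat\theta_1\hat\theta_1^\top-\theta_1\theta_1^\top\|_2^2\le C\,\frac{s\log(ep)}{\lambda^2\delta^2n},
\end{equation}
together with a minimax lower bound containing the same factor $\delta^{-2}$. For computation he proposed a generalized power method, under the condition that $\lambda^2\delta^2n$ exceeds the effective rank of $\Sigma$ by a logarithmic factor. That method is not guaranteed to find the maximizer. Elsener and van de Geer \cite{EG} later combined a semidefinite relaxation with a local refinement. Their initial estimator is consistent when $\delta^2n$ is large compared with $s^2\log p$. These works leave open for which sample sizes (\ref{rate}) can be achieved in polynomial time.

For complete data this question has a well-known answer. Under the planted clique conjecture, and in high enough dimension, efficient methods need about $s^2/\lambda^2$ observations instead of $s/\lambda^2$. This was discovered by Berthet and Rigollet \cite{BR}, extended to estimation in \cite{WBS}, and proved for isotropic Gaussian data in \cite{GMZ,BBH18,BB19}. One can delete entries from these hard instances, but the resulting bound does not depend on $\delta$. For $\delta\le s^{-1/2}$ it is weaker than the information theoretic bound. The Gaussian reductions do not adapt directly either. They rely on the invariance of the sample under rotations that mix the observations, or on the sufficiency of the empirical covariance matrix, and both properties fail when entries are missing. Computational limits for other problems with missing data are studied in \cite{VPHK,Even}. We know of no earlier computational lower bound for sparse PCA that grows as $\delta$ decreases.

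We show that the thresholds are as follows, where $r\ge s$ bounds the effective rank:
\begin{equation}\label{thresholds}
n_{\rm stat}=\frac{s}{\lambda^2\delta^2},\qquad
n_{\rm gen}=\frac{\min(s^2,r)}{\lambda^2\delta^2},\qquad
n_{\rm iso}=\frac{s+\min(\delta s^2,p)}{\lambda^2\delta^2}.
\end{equation}
The first is the threshold for arbitrary estimators. The second is the threshold for polynomial-time estimators in the model (\ref{model}), and the third is its counterpart in the isotropic model. Above the relevant computational threshold, one data-driven estimator achieves (\ref{rate}). Below it, a consistent polynomial-time estimator would solve the planted clique problem.

Two consequences stand out. When $r\le s^2$, the effective rank condition of \cite{L13} is necessary for tractability. Moreover, the general and isotropic models, which have the same threshold for complete data, come apart when data are missing. In high dimension the price of computational efficiency remains a factor $s$ in the first. In the second it falls to $1+\delta s$, and so disappears when $\delta\le1/s$. The reason is that each variance is measured $\delta n$ times and each covariance only $\delta^2n$ times, and in the isotropic model the variances locate the support.

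The main new tool is a simulation theorem that involves neither sparsity nor eigenvectors. Let $n_{jl}$ be the number of observations containing both coordinates $j$ and $l$. Suppose that every entry $\Sigma_{jl}$ is measured once, in independent Gaussian noise of variance roughly $1/n_{jl}$. From these measurements we generate the entire incomplete sample, up to a negligible error in total variation. The pattern is arbitrary, so our bounds also cover dependent and block-structured missingness.

Section \ref{tools} fixes the notation and states the known results that we use. Section \ref{main} presents the theorems, and Section \ref{proofs} proves them.

\section{Tools and definitions}\label{tools}

We write $|x|_q$ for the $l_q$-norm of a vector and $|x|_0$ for the size of its support. For a matrix $M$, $\|M\|_\infty$ is the spectral norm, $\|M\|_2$ the Frobenius norm, $|M|_1=\sum_{j,l}|M_{jl}|$, and $M_J$ the principal submatrix indexed by $J$. Also $\langle M,M'\rangle=\tr(M^\top M')$ and $[p]=\{1,\ldots,p\}$. The letters $c,C$ denote positive absolute constants that may change from line to line. We assume $p\ge3$ and set
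\[
L=\log(ep),\qquad \ell=\log(enp),\qquad n_{jl}=\#\{i:\ j,l\in\Omega_i\}.
\]
For $\Sigma$ as in (\ref{model}), put $\tilde\sigma=\sigma_1/(\sigma_1-\sigma_2)$ and $\mathbf r(\Sigma)=\tr(\Sigma)/\sigma_1$. Let $\cC(s,\lambda,r)$ be the class of such matrices with $|\theta_1|_0\le s$, $\sigma_1\ge(1+\lambda)\sigma_2$ and $\mathbf r(\Sigma)\le r$. Let $\cC_0(s,\lambda)$ consist of the isotropic members of $\cC(s,\lambda,p)$. Estimators take values in the unit sphere, so the loss in (\ref{rate}) equals $2-2(\hat\theta_1^\top\theta_1)^2$. An estimator is \emph{consistent} on a class if its maximal expected loss tends to zero.

The \emph{planted clique problem} is to distinguish the random graph $G(N,1/2)$ from the same graph with a clique added on a uniformly chosen set $K$ of $k$ vertices. In its \emph{partite version} \cite{BB20}, the vertices are divided into $k$ known parts of equal size, and $K$ contains one uniformly chosen vertex from each part.

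\begin{assumption}[Planted clique]\label{pc}
Let $\epsilon>0$. Along any sequence with $N\to\infty$ and $k\le N^{1/2-\epsilon}$, no randomized polynomial-time test for the planted clique problem has both error probabilities tending to zero.
\end{assumption}

Tests may receive $O(\log N)$ bits of advice, which we use only to specify $p$. See \cite{HS} for equivalences between forms of this conjecture. As is customary for such reductions, algorithms handle real numbers and sample Gaussian variables exactly; discretization is discussed in \cite{MW,GMZ}. We likewise regard eigenvectors and solutions of semidefinite programs as computed exactly.

We use four concentration bounds. If $T$ is binomial or hypergeometric, then
\begin{equation}\label{chernoff}
\P(T\ge2\E T+t)\le e^{-t},\qquad \P(T\le\E T/2)\le e^{-\E T/8}.
\end{equation}
If $\xi$ is a standard Gaussian vector, the Hanson--Wright inequality \cite{RV} gives, with probability at least $1-2e^{-t}$,
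\begin{equation}\label{hw}
|\xi^\top M\xi-\tr M|\le C\big(\|M\|_2\sqrt t+\|M\|_\infty t\big).
\end{equation}

\begin{lemma}\label{bvh}
Let $G$ be a matrix with $p$ columns and independent centered Gaussian entries. Suppose that the variances add up to at most $v$ along each row and each column, and that none exceeds $v_*$. Let $H$ be a centered Gaussian matrix whose covariance, as a vector, is dominated by that of $G$. Then $\|H\|_\infty^2\le C(v+v_*(L+t))$ with probability at least $1-e^{-t}$.
\end{lemma}

For $H=G$ this is \cite[Theorem 3.1]{BvH} combined with Gaussian concentration. The general case follows from Anderson's inequality \cite{And}. The next lemma is \cite[Theorem A.1]{CGT} after symmetrization.

\begin{lemma}\label{cgt}
Let $S_1,\ldots,S_n$ be independent random symmetric $p\times p$ matrices and $t\ge2L$. Then
\[
\Big(\E\Big\|\sum_i(S_i-\E S_i)\Big\|_\infty^t\Big)^{1/t}\le C\sqrt t\,\Big\|\sum_i\E S_i^2\Big\|_\infty^{1/2}+Ct\Big(\E\max_i\|S_i\|_\infty^t\Big)^{1/t}.
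\]
\end{lemma}

We also need two standard devices from average-case reductions. A variable $Z\sim\cN(b,w^2)$ with known $w$ can be \emph{split} into $D$ independent $\cN(b,Dw^2)$ variables. These are $Z+\sqrt D\,w(g_t-\bar g)$, where $g_1,\ldots,g_D$ are independent standard Gaussian variables with average $\bar g$. The second device turns bits into Gaussian variables \cite{MW,BBH18}.

\begin{lemma}\label{gauss}
Let $N$ be large and $0<\mu\le1/(8\sqrt{\log N})$. There is a polynomial-time randomized map that sends the bit $1$ to $\cN(\mu,1)$ and a fair random bit to $\cN(0,1)$, each up to $CN^{-7}$ in total variation.
\end{lemma}

To see this, let $\phi$ be the standard normal density and restrict to $|x|\le4\sqrt{\log N}$, where $\phi(x-\mu)\le\sqrt e\,\phi(x)$. On input $1$, use rejection sampling to draw from the density proportional to $\phi(x-\mu)$. On input $0$, do the same with $2\phi(x)-\phi(x-\mu)$. The discarded tails have mass $O(N^{-8})$.

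\section{Main results on the computational thresholds}\label{main}

\subsection{Oracle inequality for a polynomial-time estimator}

Fix a pattern, and set $m=\min_{j,l}n_{jl}\ge1$ and $m_0=\min_jn_{jj}$. For the Bernoulli pattern, $m\approx\delta^2n$ and $m_0\approx\delta n$. As in \cite{CZ}, we estimate each entry of $\Sigma$ from the observations that contain it:
\[
\hat\Sigma_{jl}=\frac1{n_{jl}}\sum_{i:\,j,l\in\Omega_i}X_{ij}X_{il},\qquad E=\hat\Sigma-\Sigma .
\]

\begin{prop}\label{dev}
There is an absolute constant $C_0\ge1$ with the following property. Let $m\ge L$ and $\eta=C_0\sqrt{L/m}$. With probability at least $1-1/p$,
\begin{align}
|E_{jl}|&\le C_0\sqrt{\Sigma_{jj}\Sigma_{ll}L/n_{jl}}\quad\text{for all }j,l,\label{d1}\\
|E\theta_1|_\infty&\le\sigma_1\eta,\label{d2}\\
|x^\top Ex|&\le\sigma_1\eta|x|_1|x|_2\quad\text{whenever }\eta|x|_1\le|x|_2,\label{d3}\\
\|E\|_\infty&\le C_0\sigma_1\Big(\sqrt{\mathbf r(\Sigma)L/m}+\mathbf r(\Sigma)L\ell/m\Big).\label{d4}
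\end{align}
\end{prop}

Our estimator is built in three stages.

\smallskip\noindent\emph{Initial vectors.} For each $t\in[p]$ we compute two unit vectors. The first is a leading eigenvector of a solution of the relaxation of \cite{AGJL},
\begin{equation}\label{sdp}
\max\big\{\langle\hat\Sigma,M\rangle:\ M\succeq0,\ \tr M=1,\ |M|_1\le t\big\}.
\end{equation}
The second, following \cite{JL}, is a leading eigenvector of $\hat\Sigma_J$ completed by zeros, where $J$ indexes the $t$ largest diagonal entries of $\hat\Sigma$.

\smallskip\noindent\emph{Refinement.} Let $\Lambda$ be the set of numbers $\frac12(1+\eta)^t\max_j\hat\Sigma_{jj}$, where $t\ge0$ is an integer with $(1+\eta)^t\le8p$. Given a unit vector $u$, solve the following analogue of the Dantzig selector \cite{CT}:
\begin{equation}\label{refine}
\min\big\{|x|_1:\ \beta\in\Lambda,\ u^\top x=1,\ |x|_2\le\sqrt2,\ |\hat\Sigma x-\beta x|_\infty\le3\eta\beta\big\}.
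\end{equation}
This is one convex program for each of polynomially many values of $\beta$. Put $R(u)=x/|x|_2$ for a minimizer $x$, and $R(u)=u$ if the program is infeasible.

\smallskip\noindent\emph{Selection.} Apply $R$ to the $2p$ initial vectors. Among the results $y$ with $\eta|y|_1\le1$, let $\hat y$ maximize $y^\top\hat\Sigma y/(1+2\eta|y|_1)$. If there is no such $y$, let $\hat y$ be any unit vector. The estimator is $\hat\theta_1=R(\hat y)$.

\begin{theorem}\label{upper}
There is an absolute constant $C_1$ with the following property. Let $|\theta_1|_0\le s\le p$, and assume one of the conditions
\begin{enumerate}
\item[(i)] $m\ge C_1\tilde\sigma^2s^2L$;
\item[(ii)] $m\ge C_1\tilde\sigma^2\mathbf r(\Sigma)\ell^2$;
\item[(iii)] $\Sigma$ is isotropic and $m_0\ge C_1\tilde\sigma^2s^2L$.
\end{enumerate}
Then, with probability at least $1-1/p$,
\[
\|\hat\theta_1\hat\theta_1^\top-\theta_1\theta_1^\top\|_2^2\le C_1\tilde\sigma^2\,\frac{s\log(ep)}m .
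\]
\end{theorem}

\begin{enumerate}
\item The estimator does not use $s$, $\sigma_1$, $\sigma_2$ or $\mathbf r(\Sigma)$, nor does it need to know which condition holds.
\item Refining a convex relaxation is a known strategy \cite{VCLR,WLL,EG}. The important feature here is that (iii) involves $m_0$, which can be much larger than $m$. We show below that, at the level of exponents, the three conditions describe the whole tractable region.
\end{enumerate}

\subsection{Simulation of incomplete Gaussian samples}

\begin{theorem}\label{sim}
For every $\rho\in(0,1)$ there is $c_\rho>0$ with the following property. Let $\Omega$ be any pattern and $\varepsilon\in(0,1)$. Put $q=\max_i|\Omega_i|$ and $\ell_\varepsilon=\log(enp/\varepsilon)$, and let $w_{jl}\ge0$ be known numbers such that
\begin{equation}\label{noise}
w_{jl}^2\le\frac{c_\rho}{\ell_\varepsilon\,(n_{jl}+q+\ell_\varepsilon)},\qquad j,l\in[p].
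\end{equation}
There is a randomized algorithm, running in time polynomial in $n$, $p$ and $\ell_\varepsilon$, that does the following for every symmetric matrix $B$ with $\max_i\|B_{\Omega_i}\|_\infty\le\rho$. Given $p^2$ independent variables $Z_{jl}\sim\cN(B_{jl},w_{jl}^2)$, it outputs $(Y_1,\ldots,Y_n)$ whose law is within $\varepsilon$ in total variation of
\[
\bigotimes_{i=1}^n\cN\big(0,(I+B)_{\Omega_i}\big).
\]
\end{theorem}

\begin{enumerate}
\item The algorithm does not know $B$, and $B$ need not be sparse or of low rank. After rescaling, the theorem covers all covariance matrices with spectrum in a fixed compact subset of $(0,\infty)$. It therefore transfers statistical and computational lower bounds, for any loss, from the Gaussian matrix model to incomplete data.
\item For the Bernoulli pattern with $\delta n\ge p$ and $\delta^2n\ge\ell_\varepsilon$, the required inverse variance is of order $\delta^2n\ell_\varepsilon$ off the diagonal and $\delta n\ell_\varepsilon$ on it. These two scales produce the two computational thresholds in (\ref{thresholds}).
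\item When $B$ is known, it is classical to sample by applying a polynomial approximation of $(I+B)^{1/2}$ to white noise; see for instance \cite{CS}. Here every multiplication by $B$ is noisy. We first make this noise exactly white and independent across the $n$ observations, by adding a complementary Gaussian vector as in the rotations of \cite{BB20}. Because of the masks, the cost of doing so is governed by $n_{jl}$ rather than $n$. We then choose the polynomial so that its contribution and the accumulated noise add up to the desired covariance.
\end{enumerate}

\subsection{Computational and information theoretic lower bounds}

Let $N,k,h$ be powers of two with $2\le k\le\sqrt N$, $kh\le N$ and $9N\le p$. The reduction only involves the first $9N$ coordinates, through the quantities
\[
\bar m=\max_{j<l\le9N}n_{jl},\qquad \bar m_0=\max_{j\le9N}n_{jj},\qquad \bar q=\max_i|\Omega_i\cap[9N]|.
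\]
For $\lambda>0$ and a sufficiently small absolute constant $c_0$, consider the conditions
\begin{align}
\lambda^2(\bar m+\bar q+\ell)&\le c_0k^2/\ell^2,\label{h1}\\
\lambda^2\bar m_0&\le c_0k^2h^2/\ell^2.\label{h2}
\end{align}

\begin{theorem}\label{lower}
Let $N$ exceed an absolute constant. Consider either of the following cases, where for a random pattern the conditions are required with probability at least $1-1/N$:
\begin{enumerate}
\item[(a)] $h=1$, condition (\ref{h1}) holds, and $\cC=\cC(k,\lambda,9N)$;
\item[(b)] conditions (\ref{h1}) and (\ref{h2}) hold, and $\cC=\cC_0(kh,\lambda)$.
\end{enumerate}
Suppose that an estimator $\hat\theta$ satisfies
\[
\inf_{\Sigma\in\cC}\P_\Sigma\Big((\hat\theta^\top\theta_1)^2\ge\frac{\log^2N}k\Big)\ge\pi .
\]
Then there is a test for the planted clique problem with parameters $(N,k)$, in its partite version if $h>1$, with level at most $C/N$ and power at least $\pi-C/N$. The test uses one draw of $\Omega$, one call to $\hat\theta$, and additional time polynomial in $n$ and $p$.
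\end{theorem}

The theorem is nonasymptotic and unconditional, and it applies to estimators that achieve only a vanishing correlation with $\theta_1$. For comparison we record a simple variant of the minimax bound of \cite{L13}, valid for all patterns and all $\lambda>0$.

\begin{prop}\label{info}
Let $2\le s\le r\le p$ and $m'=\max_{j\ne l}\E n_{jl}$. On $\cC_0(s,\lambda)$ and on $\cC(s,\lambda,r)$, every estimator has maximal expected loss at least $c\min\{1,s/(\lambda^2m')\}$.
\end{prop}

\subsection{The phase diagram}

Let $p\to\infty$, and let each of $n,s,r,\delta,\lambda$ be a fixed real power of $p$, rounded up in the case of $n,s,r$. Write $x\ll y$ if $x=O(p^{-\epsilon}y)$ for some $\epsilon>0$. Recall the quantities (\ref{thresholds}).

\begin{theorem}\label{phase}
Consider the Bernoulli pattern, with $1\ll s\le r\le p$ and $\lambda^2\delta\ll1$. If $\lambda\le1$, the following statements hold.
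\begin{enumerate}
\item[(i)] On both $\cC(s,\lambda,r)$ and $\cC_0(s,\lambda)$, consistent estimation is possible if $n\gg n_{\rm stat}$ and impossible if $n\ll n_{\rm stat}$.
\item[(ii)] For large $p$, the polynomial-time estimator $\hat\theta_1$ satisfies (\ref{rate}) with probability at least $1-2/p$, on $\cC(s,\lambda,r)$ if $n\gg n_{\rm gen}$ and on $\cC_0(s,\lambda)$ if $n\gg n_{\rm iso}$.
\item[(iii)] Under Assumption \ref{pc}, no polynomial-time estimator is consistent on $\cC(s,\lambda,r)$ if $n\ll n_{\rm gen}$.
\item[(iv)] Under Assumption \ref{pc}, taken in its partite version when $s^2\gg p$, no polynomial-time estimator is consistent on $\cC_0(s,\lambda)$ if $n\ll n_{\rm iso}$.
\end{enumerate}
If instead $1\le\lambda\ll s$ and $s^2=O(r)$, then (iii) still holds, and the relaxation (\ref{sdp}) with $t=s$ is consistent on $\cC(s,\lambda,r)$ when $n\gg n_{\rm gen}$.
\end{theorem}

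\begin{enumerate}
\item For example, let $\lambda=1$, $\delta=1/s$ and $r=p\ge s^2$. About $s^3$ observations are needed statistically. They suffice in polynomial time if the noise is isotropic, whereas about $s^4$ are needed in general.
\item The condition $\lambda^2\delta\ll1$ allows a constant eigengap as soon as $\delta$ is polynomially small. It even allows $\sigma_1/\sigma_2$ to grow almost as fast as $\delta^{-1/2}$. We do not determine the threshold when $\lambda^2\delta$ is of order one or larger.
\item The same proof applies to any efficiently generated pattern whose counts $n_{jl}$, $j\ne l$, are all of order $m$. For $\lambda\ll1$, the statistical threshold on $\cC(s,\lambda,r)$ is then $m\approx s/\lambda^2$ and the computational one is $m\approx\min(s^2,r)/\lambda^2$. No other feature of the pattern matters.
\item Our upper bounds assume Gaussian data. The lower bounds use Gaussian data only, so they also hold for the sub-gaussian class of \cite{L13}.
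\end{enumerate}

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{dev}}

Put $W_{ijl}=\one\{j,l\in\Omega_i\}/n_{jl}$, so that $W_{ijl}\le1/m$ and $\sum_iW_{ijl}^2\le1/m$. For fixed unit vectors $u,v$ we have $u^\top\hat\Sigma v=\sum_iX_i^\top M_iX_i$, where $(M_i)_{jl}=u_jv_lW_{ijl}$. Moreover $\sum_i\|M_i\|_2^2\le1/m$ and $\|M_i\|_\infty\le\|M_i\|_2\le1/m$. Apply (\ref{hw}) to the block-diagonal matrix with blocks $\Sigma^{1/2}M_i\Sigma^{1/2}$. With probability at least $1-2e^{-t}$,
\begin{equation}\label{fixed}
|u^\top Ev|\le C\sigma_1\big(\sqrt{t/m}+t/m\big).
\end{equation}
Taking $v=\theta_1$ and letting $u$ range over the canonical basis gives (\ref{d2}). Applying (\ref{hw}) to a single pair of standardized coordinates, and taking a union bound over pairs, gives (\ref{d1}).

There are at most $p^t$ supports of size $t$, and the unit sphere of each has a $\frac14$-net with at most $9^t$ points. By (\ref{fixed}) and a union bound, with probability at least $1-1/(4p)$,
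\[
|u^\top Ev|\le C\sigma_1\big(\sqrt{tL/m}+tL/m\big)
\]
for all $t\in[p]$ and all $t$-sparse unit vectors $u,v$. Given a unit vector $x$, take $t=\lceil|x|_1^2\rceil\le\min(p,2|x|_1^2)$. Cut $x$ into blocks of $t$ entries, in decreasing order of magnitude. The Euclidean norms of the blocks add up to at most $1+|x|_1/\sqrt t\le2$. Hence
\[
|x^\top Ex|\le C\sigma_1\big(|x|_1\sqrt{L/m}+|x|_1^2L/m\big),
\]
which implies (\ref{d3}) when $C_0$ is large.

Finally, $\hat\Sigma=\sum_iS_i$ with $(S_i)_{jl}=W_{ijl}X_{ij}X_{il}$. Jointly Gaussian centered variables satisfy $\E U^2V^2\le3\,\E U^2\,\E V^2$. Thus, for every unit vector $u$,
\[
\sum_iu^\top\E S_i^2\,u=\sum_{i,l}\E\Big[X_{il}^2\Big(\sum_jW_{ijl}u_jX_{ij}\Big)^2\Big]
\le3\sigma_1\sum_l\Sigma_{ll}\sum_{i,j}W_{ijl}^2u_j^2\le\frac{3\sigma_1\tr\Sigma}m .
\]
Also $\|S_i\|_\infty\le\|S_i\|_2\le|X_i|_2^2/m$, and $(\E\max_i|X_i|_2^{2t})^{1/t}\le C(t+\log n)\tr\Sigma$. Lemma \ref{cgt} with $t=CL$ and Markov's inequality yield (\ref{d4}). For large $C_0$, each of the four bounds fails with probability at most $1/(4p)$. \qed

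\subsection{Proof of Theorem \ref{upper}}

By scale invariance we take $\sigma_1=1$. Write $\theta=\theta_1$, $\gamma=1/\tilde\sigma=1-\sigma_2$ and $\varrho=\eta\sqrt s$. Then
\begin{equation}\label{curv}
I-\Sigma\succeq\gamma(I-\theta\theta^\top).
\end{equation}
The loss never exceeds $2$, so we may assume $m\ge\frac12C_1\tilde\sigma^2sL$. Hence $\varrho/\gamma$ is as small as we wish when $C_1$ is large. We work on the event of Proposition \ref{dev}. Call a unit vector $u$ \emph{good} if $(u^\top\theta)^2\ge3/4$.

\smallskip\noindent\emph{Step 1: some initial vector is good.}
Let $M$ be feasible for (\ref{sdp}) with $t=s$. The Cauchy--Schwarz inequality for the form $M$ gives $|M_{jl}|\le\sqrt{M_{jj}M_{ll}}$. Applied to the $j$th basis vector and a vector of signs, it also gives $\sum_l|M_{jl}|\le\sqrt{sM_{jj}}$. Since $\sqrt{\Sigma_{jj}}\le\sqrt{\sigma_2}+|\theta_j|$ and $\sum_j|\theta_j|\sqrt{M_{jj}}\le1$, the bound (\ref{d1}) implies
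\[
|\langle E,M\rangle|\le\eta(\sqrt{\sigma_2s}+1)^2 .
\]
Now let $M$ be optimal and put $e_0=1-\theta^\top M\theta$. As $\theta\theta^\top$ is feasible,
\[
\gamma e_0\le\langle\Sigma,\theta\theta^\top-M\rangle\le\langle E,M-\theta\theta^\top\rangle\le4\eta(1+\sigma_2s).
\]
The largest eigenvalue of $M$ is at least $1-e_0$, so the others add up to at most $e_0$. Its eigenvector $u$ therefore satisfies $1-e_0\le(u^\top\theta)^2+e_0$, and
\begin{equation}\label{sdpbound}
1-(u^\top\theta)^2\le8\eta(1+\sigma_2s)/\gamma .
\end{equation}
This bound used only (\ref{d1}). Under (i) it shows that $u$ is good.

The leading eigenvector $u$ of $\hat\Sigma$ is the second initial vector for $t=p$. By (\ref{curv}), it satisfies $\gamma(1-(u^\top\theta)^2)\le2\|E\|_\infty$. Under (ii) it is good, by (\ref{d4}).

Under (iii), $\Sigma=(1-\gamma)I+\gamma\theta\theta^\top$. Let $J$ index the $s$ largest diagonal entries of $\hat\Sigma$, and let $\theta_J$ be the restriction of $\theta$ to $J$. Compare $J$ with a set of size $s$ containing the support of $\theta$. By (\ref{d1}),
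\[
\gamma|\theta_J|_2^2\ge\gamma-2C_0s\sqrt{L/m_0}\ge\tfrac78\gamma .
\]
Now compare the leading eigenvector $u$ of $\hat\Sigma_J$ with $\theta_J/|\theta_J|_2$. By (\ref{d3}), $\gamma(u^\top\theta)^2\ge\gamma|\theta_J|_2^2-2\varrho$, so $u$ is good.

\smallskip\noindent\emph{Step 2: refinement.} We claim that if $u$ is good, then $y=R(u)$ satisfies
\begin{equation}\label{refined}
|y|_1\le\sqrt{2s},\qquad y^\top\Sigma y\ge1-C\varrho,\qquad 1-(y^\top\theta)^2\le C\varrho^2/\gamma^2 .
\end{equation}
Choose the sign of $\theta$ so that $u^\top\theta\ge\sqrt3/2$, and set $x_*=\theta/(u^\top\theta)$. By (\ref{d1}), $\max_j\hat\Sigma_{jj}$ lies in $[1/(2p),3/2]$, so $\Lambda$ contains some $\beta_*\in[1,1+\eta]$. By (\ref{d2}), the pair $(x_*,\beta_*)$ is feasible for (\ref{refine}). Let $(x,\beta)$ be optimal and $\Delta=x-x_*$. Since $|x|_1\le|x_*|_1\le\sqrt{2s}$ and $x_*$ is $s$-sparse, we have $|\Delta|_1\le2\sqrt s\,|\Delta|_2$.

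The angle between $x$ and $u$ is at most $\pi/4$, and the angle between $u$ and $\theta$ is at most $\pi/6$. As $|x|_2\ge1$, it follows that $\theta^\top x\ge1/4$. The identity
\[
\theta^\top(\hat\Sigma x-\beta x)=(1-\beta)\theta^\top x+x^\top E\theta
\]
now gives $|1-\beta|/4\le3\varrho\beta+\sqrt2\varrho$. Therefore $\beta\le2$ and $|1-\beta|\le C\varrho$. Next,
\[
(I-\Sigma)\Delta=(1-\beta)x+Ex_*+E\Delta-(\hat\Sigma x-\beta x).
\]
Take the scalar product with $\Delta$, and use (\ref{d2}), (\ref{d3}), the constraints of (\ref{refine}) and $|\Delta|_2\le3$. This gives
\[
\Delta^\top(I-\Sigma)\Delta\le C\varrho|\Delta|_2 .
\]
Since $u^\top\Delta=0$, we have $(\theta^\top\Delta)^2\le|\Delta|_2^2/4$. By (\ref{curv}) the left side is at least $\frac34\gamma|\Delta|_2^2$, and so $|\Delta|_2\le C\varrho/\gamma$. Finally $|x|_2\ge1$, $x^\top(I-\Sigma)x=\Delta^\top(I-\Sigma)\Delta$ and $1-(y^\top\theta)^2\le|\Delta|_2^2$. This proves (\ref{refined}).

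\smallskip\noindent\emph{Step 3: selection.} By Steps 1 and 2 and (\ref{d3}), some admissible candidate has score at least $1-C\varrho\ge1/2$. With $z=\eta|\hat y|_1$, the bounds (\ref{curv}) and (\ref{d3}) give
\[
1-\gamma\big(1-(\hat y^\top\theta)^2\big)+z\ \ge\ \hat y^\top\hat\Sigma\hat y\ \ge\ (1-C\varrho)(1+2z)\ \ge\ 1-C\varrho+z .
\]
Thus $\hat y$ is good. The theorem follows from (\ref{refined}) with $u=\hat y$. \qed

\subsection{Proof of Theorem \ref{sim}}

In this proof, $C_\rho$ denotes constants that depend only on $\rho$ and not on the choice of $c_\rho$. Put $\kappa=(1+\rho)/2$, $\alpha=\rho/\kappa<1$ and $A_i=B_{\Omega_i}/\kappa$, so that $\|A_i\|_\infty\le\alpha$. We first describe an ideal recursion that uses $B$, and then implement it using only $Z$.

\smallskip\noindent\emph{Step 1: the polynomial.} For an integer $D\ge1$, define
\[
\tau_t=\frac{\sqrt{1-\kappa}}{2(t+1)},\qquad g(z)=\sum_{t=0}^{D-1}\tau_t^2z^{2t},\qquad f(z)=\sqrt{1+\kappa z-g(z)}=\sum_{t\ge0}a_tz^t .
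\]
For complex $z$ with $|z|\le1$, we have $|g(z)|\le(1-\kappa)/2$ and hence $|\kappa z-g(z)|\le(1+\kappa)/2<1$. So the principal branch $f$ is holomorphic in a neighborhood of the closed unit disc, and $(1-\kappa)/2\le|f|^2\le2$ on the disc. The coefficients $a_t$ are real and can be computed recursively from those of $f^2$.

Let $\|\cdot\|$ be the normalized $L_2$-norm on the unit circle. Then $\|g'\|^2=\sum_{t<D}4t^2\tau_t^4\le1$. Since $f'=(\kappa-g')/(2f)$, Parseval's identity gives
\[
\sum_tt^2a_t^2=\|f'\|^2\le\frac2{1-\kappa}.
\]
Together with $|a_0|\le1$, this shows that, uniformly in $D$,
\begin{equation}\label{coef}
|a_t|\le C_\rho\tau_t\qquad\text{for all }t\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the ideal recursion.} Let $\zeta_i,\xi_i^0,\ldots,\xi_i^{D-1}$ be standard Gaussian vectors in $\R^{\Omega_i}$, all independent. Set $x_i^D=a_D\zeta_i$ and
\begin{equation}\label{rec}
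x_i^t=A_ix_i^{t+1}+\tau_t\xi_i^t+a_t\zeta_i,\qquad t=D-1,\ldots,0 .
\end{equation}
Then
\[
x_i^t=\sum_{u=t}^Da_uA_i^{u-t}\zeta_i+\sum_{u=t}^{D-1}\tau_uA_i^{u-t}\xi_i^u .
\]
For each $t$, the vectors $x_1^t,\ldots,x_n^t$ are independent, centered and Gaussian. Using (\ref{coef}), $\|A_i\|_\infty\le\alpha$ and the monotonicity of $\tau_u$, we get
\begin{equation}\label{covbound}
\mathrm{Cov}(x_i^{t+1})\preceq C_\rho\tau_t^2I .
\end{equation}

Write $f_D(z)=\sum_{t\le D}a_tz^t$. The covariance of $x_i^0$ is $f_D(A_i)^2+g(A_i)$. By the definition of $f$, the target covariance is
\[
(I+B)_{\Omega_i}=I+\kappa A_i=f(A_i)^2+g(A_i).
\]
Both matrices are diagonal in an eigenbasis of $A_i$. Their corresponding eigenvalues differ by at most $C_\rho\alpha^D$, and those of the target are at least $1-\rho$. The total variation distance between $\cN(0,v)$ and $\cN(0,v')$ is at most $|v-v'|/v$. Summing over at most $np$ coordinates, the law of $(x_i^0)_{i\le n}$ is within $C_\rho np\,\alpha^D$ of the target. We choose $D\le C_\rho\ell_\varepsilon$ so that this is at most $\varepsilon/2$.

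\smallskip\noindent\emph{Step 3: implementation.} Split $Z$ entrywise into independent matrices $Z^0,\ldots,Z^{D-1}$, with
\[
Z^t_{jl}=B_{jl}+\sqrt D\,w_{jl}\,\chi^t_{jl}
\]
and independent standard Gaussian variables $\chi^t_{jl}$. Draw the $\zeta_i$ and set $x_i^D=a_D\zeta_i$. Suppose that the $x_i^{t+1}$ have been computed, and extend each by zero outside $\Omega_i$. For $j\in[p]$, let $I_j=\{i:j\in\Omega_i\}$ and form the known matrix
\[
H_j^t=\big(w_{jl}\,x^{t+1}_{il}\big)_{i\in I_j,\ l\in[p]} .
\]
Let $\chi^t_j$ be the $j$th row of $\chi^t$, viewed as a column vector. For $i\in I_j$,
\begin{equation}\label{product}
\frac1\kappa\sum_lZ^t_{jl}x^{t+1}_{il}=(A_ix_i^{t+1})_j+\frac{\sqrt D}\kappa\,(H_j^t\chi_j^t)_i .
\end{equation}
Condition on the $\zeta_i$ and on the iterates computed so far, which are independent of $\chi^t$. The error vectors $\kappa^{-1}\sqrt D\,H_j^t\chi_j^t$ are then centered Gaussian and independent across $j$. Their covariances $\Gamma_j^t=D\kappa^{-2}H_j^t(H_j^t)^\top$ are known to the algorithm. It checks whether
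\begin{equation}\label{check}
\Gamma_j^t\preceq\tau_t^2I\qquad\text{for all }j .
\end{equation}
If not, it stops and outputs zeros. Otherwise, for each $j$, it adds an independent $\cN(0,\tau_t^2I-\Gamma_j^t)$ vector to (\ref{product}). The total errors are now conditionally i.i.d.\ $\cN(0,\tau_t^2)$ over all pairs $(i,j)$ with $j\in\Omega_i$. Adding $a_t\zeta_i$ produces vectors $x_i^t$ with exactly the conditional law prescribed by (\ref{rec}). The output is $Y_i=x_i^0$.

\smallskip\noindent\emph{Step 4: the probability of stopping.} The algorithm and the ideal recursion have the same transitions as long as (\ref{check}) holds, so they can be coupled to agree until it first fails. It is therefore enough to bound the probability of a failure for the ideal recursion.

For that recursion the rows of $H_j^t$ are independent and Gaussian. By (\ref{covbound}), the covariance of $H_j^t/\tau_t$ is dominated by that of a matrix with independent entries of variances $C_\rho w_{jl}^2\one\{l\in\Omega_i\}$, for $i\in I_j$ and $l\in[p]$. Column $l$ of this matrix has at most $n_{jl}$ nonzero entries, and each row has at most $q$. By (\ref{noise}), Lemma \ref{bvh} applies with $v=C_\rho c_\rho/\ell_\varepsilon$ and $v_*=C_\rho c_\rho/\ell_\varepsilon^2$. Since $\log(2pD/\varepsilon)\le C_\rho\ell_\varepsilon$, a union bound shows that, with probability at least $1-\varepsilon/2$,
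\[
\|H_j^t\|_\infty^2\le C_\rho c_\rho\,\tau_t^2/\ell_\varepsilon\qquad\text{for all }j\text{ and }t .
\]
As $D\le C_\rho\ell_\varepsilon$, this implies (\ref{check}) when $c_\rho$ is small. Together with Step 2, the total error is at most $\varepsilon$. \qed

\subsection{Proof of Theorem \ref{lower}}

Set $\mu=1/(16\sqrt{\log N})$. An adjacency matrix carries no information on its diagonal. The following lemma supplies it, using the padding device of \cite{BBH19}. We prove it in the next subsection.

\begin{lemma}\label{pad}
Let an index set be divided into $a$ parts of size $b$, with $ab\le3N$. Let $v$ be an unknown vector with exactly $t$ nonzero entries in each part, where $t$ is known. Suppose that we are given independent variables $V_{jl}\sim\cN(\mu'v_jv_l,1)$ for $j\ne l$. In polynomial time we can draw independent uniform injections of the parts into parts of size $3b$, and a square matrix $\tilde V$ of order $3ab$, with the following property. Let $\tilde v$ be the image of $v$, completed by zeros. Up to an error $ae^{-b/6}+CN^{-6}$ in total variation for the pair $(\tilde v,\tilde V)$, the entries of $\tilde V$ are independent given $\tilde v$, and
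\[
\tilde V_{jl}\sim\cN(\mu'\tilde v_j\tilde v_l,1)\quad(j\ne l),\qquad \tilde V_{jj}\sim\cN(\mu\one\{\tilde v_j\ne0\},1).
\]
\end{lemma}

We describe the test, tracking the laws of its variables when a clique $K$ is present.

\smallskip\noindent\emph{Step 1: Gaussian matrices.} Apply Lemma \ref{gauss} with mean $2\mu$ to every edge indicator. Split each result into four independent variables and divide them by $2$. Up to an error $CN^{-5}$, this fills two $N\times N$ matrices $V$ and $V'$ with zero diagonal, whose off-diagonal entries are all independent given $K$, with laws $\cN(\mu\one\{j,l\in K\},1)$. Without a clique the same holds with $K=\emptyset$. From now on we take these laws to be exact. The matrix $V'$ is set aside until Step 5.

\smallskip\noindent\emph{Step 2: spreading the support.} Apply Lemma \ref{pad} to $V$ and $\one_K$, with $(a,b,t)=(1,N,k)$ if $h=1$ and $(a,b,t)=(k,N/k,1)$ if $h>1$. The result is $\tilde V=\mu\tilde v\tilde v^\top+W$, where $W$ has i.i.d.\ standard Gaussian entries. Divide each part into groups of $h$ indices. Every group contains at most one point of the support of $\tilde v$. As in \cite{BBH18,BB20}, we spread the signal by a rotation. Let $U$ be the orthogonal matrix that acts on each group by a Hadamard matrix divided by $\sqrt h$. Then
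\[
U\tilde VU^\top=\frac\mu h\,v'v'^\top+UWU^\top,\qquad v'=\sqrt h\,U\tilde v .
\]
The vector $v'$ has exactly $kh$ nonzero entries, all equal to $\pm1$, and $UWU^\top$ has the law of $W$.

\smallskip\noindent\emph{Step 3: a stronger diagonal.} Discard the diagonal of this matrix and apply Lemma \ref{pad} again, with $(a,b,t)=(1,3N,kh)$. We obtain a matrix $\bar V$ of order $9N$, and an unknown vector $v\in\{0,\pm1\}^{9N}$ whose support $S$ is a uniform subset of size $kh$. Given $v$, the entries of $\bar V$ are independent, and
\[
\bar V_{jl}\sim\cN(\mu v_jv_l/h,1)\quad(j\ne l),\qquad \bar V_{jj}\sim\cN(\mu v_j^2,1).
\]
In both applications of the lemma $b\ge\sqrt N$, so the total error for the pair $(v,\bar V)$ is at most $C/N$. Put $\theta_1=v/\sqrt{kh}$, extended by zeros to $\R^p$. The two injections, the matrix $U$ and this extension compose to a known linear isometry $Q:\R^N\to\R^p$ with
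\begin{equation}\label{isometry}
Q\one_K=\sqrt k\,\theta_1 .
\end{equation}

\smallskip\noindent\emph{Step 4: the sample.} In case (a), define
\[
B=\frac\lambda{k-1}\big(vv^\top-\mathrm{diag}(vv^\top)\big),\qquad Z_{jl}=\frac{\lambda\bar V_{jl}}{(k-1)\mu}\quad(j\ne l),\qquad Z_{jj}=0 .
\]
In case (b), define
\[
B=\frac\lambda{kh}\,vv^\top,\qquad Z_{jl}=\frac{\lambda\bar V_{jl}}{k\mu}\quad(j\ne l),\qquad Z_{jj}=\frac{\lambda\bar V_{jj}}{kh\mu}.
\]
In both cases the $Z_{jl}$ are independent Gaussian variables with means $B_{jl}$, given $v$. Their variances are at most $C\lambda^2\ell/k^2$ off the diagonal. On the diagonal they are zero in case (a) and at most $C\lambda^2\ell/(kh)^2$ in case (b).

Draw $\Omega$ independently and restrict it to $[9N]$. We apply Theorem \ref{sim} with $\rho=1/2$ and $\varepsilon=1/N$, so that $\ell_\varepsilon\le2\ell$. For small $c_0$, condition (\ref{noise}) follows from (\ref{h1}), together with (\ref{h2}) in case (b). It remains to check the norm condition. By (\ref{chernoff}), with probability at least $1-1/p$ over $S$,
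\[
\|B_{\Omega_i\cap[9N]}\|_\infty\le\frac{2\lambda|\Omega_i\cap S|}{kh}\le\frac{4\lambda\bar q}{9N}+\frac{2\lambda\ell}k\qquad\text{for all }i .
\]
Condition (\ref{h1}) gives $\lambda\ell\le\sqrt{c_0}\,k$ and $\lambda^2\bar q\le c_0N$. Since $\bar q\le9N$, the right side is at most $4\sqrt{c_0}\le1/2$.

Run the algorithm of Theorem \ref{sim}. Fill the observed coordinates beyond $9N$ with zeros in case (a), and with independent standard Gaussian variables in case (b). Up to a total error $C/N$, jointly with $v$, we obtain an incomplete sample from $\cN(0,\Sigma)$ whose pattern is independent of $v$.

In case (b), $\Sigma=I+\lambda\theta_1\theta_1^\top\in\cC_0(kh,\lambda)$. In case (a), $\theta_1$ is an eigenvector of $\Sigma$ with eigenvalue $1+\lambda$. The other eigenvalues belong to $\{1,\,1-\lambda/(k-1),\,0\}\subset[0,1]$, and $\tr\Sigma=9N$. Hence $\Sigma\in\cC(k,\lambda,9N)$.

\smallskip\noindent\emph{Step 5: the decision.} Compute $\hat\theta$ from the sample and put $u=Q^\top\hat\theta$, so that $|u|_2\le1$. Declare that there is a clique if $u^\top V'u\ge\log N$.

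Under either hypothesis, $V'$ is independent of $u$ given $K$. Conditionally on $(u,K)$, the statistic is therefore Gaussian with variance at most $1$. Without a clique it is centered, so the level is at most $C/N$. With a clique, (\ref{isometry}) shows that its mean is
\[
\mu\Big((u^\top\one_K)^2-\sum_{j\in K}u_j^2\Big)\ge\mu\big(k(\hat\theta^\top\theta_1)^2-1\big).
\]
With probability at least $\pi-C/N$, this is at least $\mu(\log^2N-1)\ge2\log N$. The power is thus at least $\pi-C/N$. \qed

\subsection{Proof of Lemma \ref{pad}}

Append $2b$ new indices to each part, and fill all new off-diagonal entries with independent standard Gaussian variables. For each part, draw $T\sim t+\mathrm{Bin}(3b-t,1/2)$ independently and mark its first $T$ indices. Since $T$ stochastically dominates $\mathrm{Bin}(3b,1/2)$, Hoeffding's inequality gives $\P(T<b)\le e^{-b/6}$. If $T\ge b$, the marked set contains the support of $v$ in that part. If $T<b$, we pretend for the analysis that the support and $T-t$ other indices were marked. This changes the law by at most $ae^{-b/6}$.

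Now permute each part uniformly at random, which defines the injections. Given the permutations and the values of $T$, the law of the off-diagonal entries depends only on $\tilde v$ and is as stated. These entries are therefore independent of the marks given $\tilde v$. Given $\tilde v$ and $T$, the marked set of a part consists of the support and a uniform subset of $T-t$ of the other $3b-t$ indices. As $T-t$ is binomial, the marks outside the support are independent fair bits. Applying Lemma \ref{gauss} with mean $\mu$ to the $3ab$ marks gives the diagonal. \qed

\subsection{Proof of Proposition \ref{info}}

For $\omega\in\{\pm1\}^{s-1}$, let
\[
\theta_\omega=\Big(\sqrt{1-\epsilon^2},\ \frac{\epsilon\,\omega}{\sqrt{s-1}},\ 0,\ldots,0\Big),\qquad \epsilon^2=\min\Big\{\frac12,\frac{s-1}{4\lambda^2m'}\Big\},
\]
and $\Sigma_\omega=I+\lambda\theta_\omega\theta_\omega^\top$. For the class $\cC(s,\lambda,r)$, set the last $p-s$ variances to zero. This does not affect the argument, since those coordinates carry no information on $\omega$.

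Let $d(\omega,\omega')$ be the Hamming distance. Since $\theta_\omega^\top\theta_{\omega'}\ge0$, the quantity $\|\theta_\omega\theta_\omega^\top-\theta_{\omega'}\theta_{\omega'}^\top\|_2^2$ lies between one and two times
\[
|\theta_\omega-\theta_{\omega'}|_2^2=\frac{4\epsilon^2d(\omega,\omega')}{s-1}.
\]
For $\Gamma,\Gamma'\succeq I$, the symmetrized Kullback--Leibler divergence between $\cN(0,\Gamma)$ and $\cN(0,\Gamma')$ is
\[
\tfrac12\tr\big(\Gamma^{-1}(\Gamma-\Gamma')\Gamma'^{-1}(\Gamma-\Gamma')\big)\le\tfrac12\|\Gamma-\Gamma'\|_2^2 .
\]
The matrices $\Sigma_\omega$ all have the same diagonal. So if $d(\omega,\omega')=1$, the divergence between the laws of the data is at most $\frac12m'\|\Sigma_\omega-\Sigma_{\omega'}\|_2^2\le1$. By Assouad's lemma \cite[Theorem 2.12]{Tsy}, every estimator $\hat\omega$ has $\max_\omega\E\,d(\hat\omega,\omega)\ge c(s-1)$. Given $\hat\theta$, choose $\hat\omega$ to minimize $\|\hat\theta\hat\theta^\top-\theta_{\hat\omega}\theta_{\hat\omega}^\top\|_2$. By the triangle inequality, the loss of $\hat\theta$ is at least $\epsilon^2d(\hat\omega,\omega)/(s-1)$. The result follows. \qed

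\subsection{Proof of Theorem \ref{phase}}

\emph{Upper bounds.} In every positive statement $\delta^2n\gg1$. By (\ref{chernoff}), for large $p$ we have $m\ge\delta^2n/2$ and $m_0\ge\delta n/2$ with probability at least $1-1/p$. We condition on such a pattern.

Let $\lambda\le1$, so that $\tilde\sigma\le2/\lambda$. If $n\gg n_{\rm gen}$, then condition (i) or (ii) of Theorem \ref{upper} holds. If $n\gg n_{\rm iso}$ and $\Sigma$ is isotropic, then condition (ii) or (iii) holds. This proves statement (ii).

If $n\gg n_{\rm stat}$, maximize $u^\top\hat\Sigma u$ over all $s$-sparse unit vectors. By (\ref{d3}) and (\ref{curv}), the maximizer satisfies $1-(u^\top\theta_1)^2\le2\tilde\sigma\eta\sqrt s\to0$. Together with Proposition \ref{info}, this proves (i).

For $\lambda\ge1$, the bound (\ref{sdpbound}) gives $1-(u^\top\theta_1)^2\le16\eta(1+s/\lambda)$. This tends to zero when $\delta^2n\gg s^2/\lambda^2\gg1$, which proves the positive part of the last assertion.

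\smallskip\noindent\emph{Lower bounds.} For a small fixed $\epsilon>0$, let $k$ be the largest power of two not exceeding $N^{1/2-\epsilon}$, where $N$ is chosen below. By (\ref{chernoff}), with probability at least $1-1/N$,
\[
\bar m\le2\delta^2n+C\ell,\qquad \bar m_0\le2\delta n+C\ell,\qquad \bar q\le18\delta N+C\ell .
\]
Recall that $\lambda^2\delta\ll1$. For small enough $\epsilon$ and large $p$, condition (\ref{h1}) therefore holds provided that
\begin{equation}\label{final}
\lambda^2\delta^2n\ll N\qquad\text{and}\qquad\lambda^2\ll N .
\end{equation}
If in addition $\lambda^2\delta n\ll k^2h^2$, then (\ref{h2}) holds as well.

For (iii), in both ranges of $\lambda$, let $N$ be the largest power of two not exceeding $\min(s^2,r)/9$. Then (\ref{final}) holds and $\cC(k,\lambda,9N)\subset\cC(s,\lambda,r)$. So case (a) of Theorem \ref{lower} applies.

For (iv), statement (i) allows us to assume $\lambda^2\delta^2n\ll\min(\delta s^2,p)$. Let $N$ be the largest power of two not exceeding $\min(s^2,p)/9$. Then (\ref{final}) holds, and $\lambda^2\delta n\ll s^2$. If $s^2=O(p)$, take $h=1$. Then $N$ is of order $s^2$, so $\lambda^2\delta n\ll k^2$ for small $\epsilon$. If $s^2\gg p$, let $h$ be the largest power of two with $kh\le\min(s,N)$. Then $kh$ is of order $s$, so $\lambda^2\delta n\ll k^2h^2$. In both situations $\cC_0(kh,\lambda)\subset\cC_0(s,\lambda)$, and case (b) of Theorem \ref{lower} applies.

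A consistent estimator satisfies the hypothesis of Theorem \ref{lower} with $\pi\to1$. Since $n$ and $p$ are polynomial in $N$, a consistent polynomial-time estimator yields a polynomial-time test with vanishing error probabilities. This contradicts Assumption \ref{pc}, or its partite version when $h>1$. \qed

\end{document}
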